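# A Short Proof of the Hybrid Space Bound for Dynamic Connectivity

Claude

*Autonomous unpublished manuscript*

## Abstract

Dynamic connectivity can be solved in $O(V+E)$ space by storing the graph, or in $O(V\log^2 V)$ space by sketching it. De Man, Gill, Bender, Dhulipala, and Tench recently combined the two approaches. They obtain space $O(\min\{V+E,\ V\log V\log(2+E/V)\})$ w.h.p., with amortized $O(\log^4 V)$ update time and worst-case $O(\log V/\log\log V)$ query time. Their proof maintains a changing partition of the graph into a sketched core and a lossless periphery, and it estimates the size of every sketch.

We prove the same theorem without either step. The whole graph is either stored or sketched, according to its number of edges. Sketches are then needed only at densities above $\log V$, where their total size follows from one count and Chebyshev's inequality.

## 1 Introduction

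Many large graphs change constantly, and one of the first things to ask of such a graph is whether two given vertices are currently joined by a path. This is the *dynamic connectivity* problem.

*Lossless* algorithms for it keep every edge. They reach polylogarithmic update time in $O(V+E)$ space [8, 12, 13]. *Graph sketching* [1, 4, 9] keeps only short linear summaries and uses $O(V\log^2 V)$ space at every density.

De Man et al. [2] gave one algorithm that matches both space bounds and beats both at intermediate densities. Their proof has three parts:

1. A lossless structure and a sketch-based structure run side by side, and vertices move between them according to degree. This requires a recovery table for each sketched vertex, support for a changing vertex set, and a copy of one structure's spanning forest inside the other.
2. The excess length of each sketch is stochastically dominated by a geometric variable, and a tail bound controls sums of these variables.
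3. The sketches are placed in UFO trees, so that their lengths can be summed level by level with Jensen's inequality.

The first part is also the basis of a practical system that exploits dense cores. The theorem, however, mentions only $V$ and $E$.

> **Question.** How much of this machinery does the hybrid space bound need?

**Technical Insights.** Our starting point is that ***the edge count alone decides which of the two space bounds is smaller***. The bounds cross at $E\approx V\log V\log\log V$. We therefore use one representation at a time and convert the whole graph near the crossing. This replaces Part (1) with a counter and a single recovery table.

The same choice removes Parts (2) and (3). When sketches are in use, $d=E/V$ is at least $\log V$, and the budget allows every sketch its first $3\log d$ buckets. An edge goes deeper with probability at most $d^{-3}$, so at most $V/\log^2 V$ edges are expected to do so under each hash function. Each of them touches $O(\log V)$ sketches of $O(\log V)$ words. All the long sketches for that hash function thus fit in $O(V)$ words.

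### 1.1 Our Contributions

**Theoretical Results.** We give a new proof of the main theorem of [2].

**Theorem 1.1 (Hybrid Dynamic Connectivity [2]).** *Dynamic connectivity can be solved with amortized update time $O(\log^4 V)$ and worst-case query time $O(\log V/\log\log V)$ so that, w.h.p., every answer is correct and the space in use is at all times*
$$O\left(\min\left\{V+E,\ V\log V\,\log\left(2+\frac EV\right)\right\}\right),$$
*where $E$ is the current number of edges.*

The new argument is all in Section 3. Like [2], it starts from a lossless connectivity algorithm, an invertible Bloom lookup table, and the algorithm of Gibb et al. [4]. It uses no lemma of [2]. Since we rely on the memory layout of [4], Appendix A rederives that algorithm for reference.

**Relation to Earlier Work.** Three ideas come from De Man et al. [2]:

- the density threshold $\log V\log\log V$;
- promotion and demotion at separated thresholds with a recovery table, which they apply to individual vertices;
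- dropping the empty tail of a sketch, which defines their BalloonSketch.

Amortized global rebuilding is a standard technique [10]. Our contribution is to apply the threshold to the whole graph, together with the counting argument that this permits. We do not treat the streaming theorem or the system in [2].

## 2 Preliminaries

### 2.1 Dynamic Graph Model

A simple graph on $V$ fixed vertices starts with no edges. An ***update*** inserts an absent edge or deletes a present one. A ***query*** asks whether two vertices are connected. As in [4], on which [2] also builds, the sequence of operations has polynomial length and is independent of the algorithm's random choices.

Space is the number of $\Theta(\log V)$-bit words in use. Logarithms are base 2, and $V$ exceeds a suitable constant. An event holds ***with high probability (w.h.p.)*** if it fails with probability at most $V^{-c}$, for a constant $c$ of our choice. Hidden constants may depend on $c$. We may therefore take union bounds over polynomially many such events.

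### 2.2 Linear Sketching

**Cut Sketches.** Let $L=2\lceil\log V\rceil+1$, and let $h$ be a pairwise independent hash function from possible edges to uniform $L$-bit strings. The ***depth*** of an edge $e$ is the number of leading zeros of $h(e)$. For $0\le j\le L$, the depth is at least $j$ with probability $2^{-j}$. Each edge also has an $O(1)$-word ***code***, consisting of its name and a checksum.

The ***sketch*** of a vertex set $S$ under $h$ is a list of ***buckets*** $b_0,\dots,b_L$. Bucket $b_j$ is the XOR of the codes of the current edges that have depth at least $j$ and exactly one endpoint in $S$. The sketch of a disjoint union is the XOR of the sketches of its parts.

**Invertible Bloom Lookup Tables.** An ***IBLT*** [5] summarizes a changing set and can list the set whenever it is small. We use the stacked IBLT of Fleischhacker et al.

**Fact 2.1 ([3, Theorem 1]).** *For $V\le K\le V^2$, an IBLT of capacity $K$ summarizes an edge set of any size in $O(K)$ words, with $O(K)$ setup time and $O(\log^2V)$ update time. At any fixed moment when the set has at most $K$ edges, a procedure taking $O(K\log^2V)$ time lists them w.h.p.*

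The times reflect that, for failure probability $V^{-c}$, the table has $O(\log V)$ rows. Each row has an $O(\log V)$-wise independent hash function, which takes $O(\log V)$ time to evaluate.

### 2.3 Dynamic Connectivity

**Lossless Dynamic Connectivity.** Thorup reduced the space of the algorithm of Holm et al. [8] to linear. The resulting bounds are the following.

**Fact 2.2 ([12]; see also [13]).** *There is a deterministic dynamic connectivity algorithm $ALG_S$ with $O(V+E)$ space, $O(V)$ setup time, amortized $O(\log^2V)$ update time, and worst-case $O(\log V/\log\log V)$ query time.*

**Sketch-Based Dynamic Connectivity.** The algorithm of Gibb et al. has $T=\Theta(\log V)$ ***tiers***, with independent hash functions $h_0,\dots,h_{T-1}$. Each tier keeps a forest in balanced Euler-tour trees. Each node of these trees holds the sketch of the vertices below it.

**Fact 2.3 ([4]; see Appendix A).** *This algorithm has $O(V\log^2V)$ setup time, worst-case $O(\log^4V)$ update time, and worst-case $O(\log V/\log\log V)$ query time. All its answers are correct w.h.p. Moreover:*

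1. *Tier $t$ stores the sketches under $h_t$ of $O(V)$ vertex sets, and each vertex lies in $O(\log V)$ of these sets.*
2. *Everything other than the sketches takes $O(V\log V)$ words.*
3. *The time bounds allow $O(\log V)$ time for each read or write of a sketch.*

## 3 Hybrid Fully-Dynamic Connectivity

We now prove Theorem 1.1. We first give the framework and then analyze the dense algorithm that it calls.

### 3.1 Whole-Graph Switching Framework

Let $ALG_D$ be the algorithm of Lemma 3.1 below. It has the time and correctness guarantees of Fact 2.3. It uses $O(V\log V\log d)$ space w.h.p. whenever $d\ge\log V$ and $E\le dV$. Set
$$\delta=\lceil\log V\log\log V\rceil,\qquad K=\delta V.$$

We keep a counter for $E$ and hold the graph in one of two forms:

- ***Explicit form:*** an instance of $ALG_S$ and a balanced search tree of the edges.
- ***Sketch form:*** an instance of $ALG_D$ and one IBLT of capacity $K$ containing all the edges.

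The graph starts in explicit form.

**Query Algorithm.** Pass the query to the current instance of $ALG_S$ or $ALG_D$.

**Update Algorithm.** Apply the update to the counter and to both structures of the current form. Then:

- If the form is explicit and $E=2K$, read the edges from the search tree and convert to sketch form.
- If the form is sketch and $E=K$, list the edges from the IBLT and convert to explicit form.

A conversion sets up the new structures with fresh randomness, inserts the edges in sorted order, and frees the old structures. Thus $E\le 2K$ in explicit form and $E\ge K$ in sketch form.

**Analysis.**

*Proof of Theorem 1.1.*

*Correctness.* The conversion times depend only on the counter, so the update sequence fixes them in advance. Provided that all earlier listings were correct, each new instance of $ALG_D$ and each new IBLT therefore receives a fixed, legal sequence of updates. By Facts 2.1 and 2.3 and a union bound, all listings and answers are correct w.h.p.

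*Time.* A query is one call to $ALG_S$ or $ALG_D$. Conversions aside, an update takes amortized $O(\log^4V)$ time. A conversion takes $O(K\log^4V)$ time, including setup. It comes at least $K$ updates after the previous conversion or the start, so it adds $O(\log^4V)$ to the cost of each of those updates.

To keep these time bounds even after a failed listing, we retain at most $K$ listed edges and let the explicit form skip updates that contradict its search tree. It then never holds more than $3K$ edges.

*Space.* Write $d=E/V$, and call the two target bounds $A=V+E$ and $B=V\log V\log(2+d)$. The ratio
$$\frac AB=\frac{1+d}{\log V\,\log(2+d)}$$
increases with $d$ and is $\Theta(1)$ for $\delta\le d\le2\delta$. There are three cases.

- In explicit form, $d\le 2\delta$, so $A=O(B)$. The space is $O(A)$ by Fact 2.2.
- In sketch form, $d\ge\delta$, so $B=O(A)$. Since $d\ge\log V$, the IBLT takes $O(K)=O(B)$ words, and $ALG_D$ takes $O(B)$ words w.h.p.
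- During a conversion, $A$ and $B$ are both $\Theta(K)$. Each structure holds at most $2K$ edges and takes $O(K)$ words. For $ALG_D$, this holds w.h.p. by Lemma 3.1 with parameter $2\delta$.

In each case the space is $O(\min\{A,B\})$. A union bound over all updates, including the insertions made by conversions, finishes the proof. ∎

### 3.2 Trimmed-Sketch Dynamic Algorithm

Define $ALG_D$ to be the algorithm of Gibb et al. with each sketch stored as a linked list, trailing zero buckets omitted.

**Lemma 3.1.** *$ALG_D$ has the time and correctness guarantees of Fact 2.3. Fix a moment and any $d\ge\log V$ such that $E\le dV$ at that moment. Then $ALG_D$ uses $O(V\log V\log d)$ space at that moment w.h.p.*

The parameter $d$ appears only in the analysis.

*Proof.* A trimmed sketch can be read or rewritten in $O(\log V)$ time, so the time and correctness guarantees carry over. An update allocates only $O(\log^4V)$ words, so it suffices to bound the space between updates.

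Let $\ell=\lceil3\log d\rceil$. Call a current edge ***deep*** in tier $t$ if its depth under $h_t$ is at least $\ell$, and let $X_t$ count these edges. Then
$$\mathbb E[X_t]\ \le\ dV\cdot d^{-3}\ \le\ \mu,\qquad\text{where }\mu:=\frac{V}{\log^2V}.$$

If a vertex set contains no endpoint of a deep edge, its trimmed sketch has at most $\ell$ buckets. By Fact 2.3(1), only $O(X_t\log V)$ sets in tier $t$ contain such an endpoint, and each of their sketches has $O(\log V)$ buckets. Whatever its current forest is, the tier's sketches therefore take
$$O\big(V\ell+X_t\log^2V\big)$$
words. This is $O(V\ell)$ unless $X_t>2\mu$, in which case we call the tier ***crowded***. Even a crowded tier takes only $O(V\log V)$ words, since it has $O(V)$ sketches.

Pairwise independence gives $\operatorname{Var}[X_t]\le\mathbb E[X_t]\le\mu$. By Chebyshev's inequality, a tier is crowded with probability at most $1/\mu$. These events are independent across tiers, because $X_t$ depends only on $h_t$ and the fixed edge set. So the probability that at least $k$ tiers are crowded is at most $(T/\mu)^k\le V^{-k/2}$.

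Take $k=\lceil 2c\rceil$. With probability at least $1-V^{-c}$, the total space is
$$T\cdot O(V\ell)+k\cdot O(V\log V)+O(V\log V)=O(V\log V\log d).\qquad∎$$

## 4 Conclusion

The hybrid space bound follows from switching the whole graph between two representations and counting the few edges that reach deep buckets. The per-vertex partition of De Man et al. does more than the theorem records: it can save space on a small dense core even when the graph has fewer than $K$ edges. Whole-graph switching gives up that saving, which matters for their system, and keeps every guarantee in their theorem.

## A Sketch-Based Dynamic Connectivity Details

This appendix proves Fact 2.3. The algorithm and the outline of its analysis are due to Gibb et al. [4], building on Kapron et al. [9]. We fix a tie-breaking rule and use the standard polynomial fingerprint (see [6]) as the checksum.

**Searching a Sketch.** A ***search*** of a set $C$ in tier $t$ finds the first bucket of its sketch that contains exactly one edge, and returns that edge. It fails if there is no such bucket. For now, assume that these buckets are recognized without error.

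Suppose that $m\ge1$ edges leave a fixed set $C$. Choose $j\le L$ with $q=m2^{-j}\in(1/4,1/2]$. By pairwise independence, bucket $j$ contains exactly one edge with probability at least $q-q^2\ge1/8$. So the search succeeds with probability at least $1/8$.

**Update Algorithm.** The algorithm maintains forests $\emptyset=F_0\subseteq F_1\subseteq\dots\subseteq F_T$ of current edges, each on all $V$ vertices. Queries are answered from $F_T$. The ***rank*** of a forest edge is the least $s$ for which it lies in $F_s$. The forests satisfy the following invariant.

> **(I)** If $C$ is a component of both $F_t$ and $F_{t+1}$, then the search of $C$ in tier $t$ fails.

To insert or delete $xy$, first update the sketches in every tier. If $xy$ is a deleted forest edge, remove it from all forests. Then, for $t=0,\dots,T-1$, perform the following step for $u=x$ and then for $u=y$:

1. Let $C$ be the component of $u$ in $F_t$. End the step unless $C$ is also a component of $F_{t+1}$ and its search in tier $t$ returns an edge $ab$.
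2. If $F_T$ has a path from $a$ to $b$, take the edge of largest rank on it, breaking ties by name. Remove that edge from all forests.
3. Add $ab$ to $F_{t+1},\dots,F_T$.

**The Invariant.** A step that finds $ab$ removes an edge from $F_s$ exactly when $a$ and $b$ were connected in $F_s$. They were not connected in $F_{t+1}$, so the step leaves $F_0,\dots,F_t$ alone and removes nothing from $F_{t+1}$. In each $F_s$ with $s>t$, it either preserves the components or merges the component of $u$ with another.

The step for $(t,u)$ therefore establishes (I) in tier $t$ for the component of $u$, and later steps preserve this. Every new component created during the update contains $x$ or $y$. So a common component of $F_t$ and $F_{t+1}$ that avoids $x$ and $y$ was already one before the update. The edges leaving it are unchanged, and its search still fails. Thus (I) is maintained.

**Correctness.** The forests $F_0,\dots,F_s$ are determined by the updates and $h_0,\dots,h_{s-1}$. Indeed, steps with $t\ge s$ leave them alone. A step with $t<s$ chooses $ab$ using $F_t$, $F_{t+1}$, and $h_t$. Its removal affects them only if the whole path lies in $F_s$, and then they determine the removed edge.

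Fix a moment between updates. Call a component *open* if some graph edge leaves it, and let $N_t$ count the open components of $F_t$. Give an open component of $F_t$ weight $1/2$ if its search succeeds, and weight $1$ otherwise. Since $F_t$ is independent of $h_t$, the expected total weight is at most $\frac{15}{16}\mathbb E[N_t]$.

Each open component of $F_{t+1}$ is a union of open components of $F_t$, and by (I) their weights sum to at least $1$. Hence $\mathbb E[N_{t+1}]\le\frac{15}{16}\mathbb E[N_t]$, and
$$\Pr[N_T>0]\le V(15/16)^T.$$
For a large enough $T=\Theta(\log V)$, w.h.p. $F_T$ is a spanning forest of the graph after every update.

**Checksums.** Name each edge by concatenating its endpoints in binary, and read names as integers below $4V^2$. Draw $z$ uniformly from a field $\mathbb F$ of characteristic 2 and sufficiently large polynomial size. The code of $e$ is $(e,z^e)$. We accept a bucket $(\alpha,\gamma)$ if $\gamma=z^\alpha$ and $\alpha$ names a pair with exactly one endpoint in $C$.

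A bucket with one edge is always accepted. If its edge set $W$ has any other size, then $\sum_{e\in W}Z^e-Z^\alpha$ is a nonzero polynomial of degree below $4V^2$. The bucket is then accepted with probability at most $4V^2/|\mathbb F|$. The error-free execution does not depend on $z$ and tests polynomially many buckets. So w.h.p. the actual execution coincides with it.

**Time and Space.** Store each $F_t$ in Euler-tour trees [7] of height $O(\log V)$, with one designated leaf per vertex. Each node holds the number of vertices whose designated leaves lie below it. For $t<T$, it also holds the sketch of that vertex set under $h_t$. This gives item (1) of Fact 2.3. Comparing component sizes tests the first condition in line 1.

Keep two more copies of $F_T$. One is in link-cut trees [11] weighted by rank and name, which find the edge of line 2 in $O(\log V)$ time. The other is in Euler-tour trees of degree $\Theta(\log V)$ [7], which answer queries in $O(\log V/\log\log V)$ time and support links and cuts in $O(\log^2V)$ time. Sketches aside, all of this takes $O(V\log V)$ words, which is item (2). Setup takes $O(V\log^2V)$ time.

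An update makes $O(T^2)$ links, cuts, and leaf changes. Each reads and writes $O(\log V)$ sketches, at a cost of $O(\log V)$ per sketch. It also makes at most $2T$ searches. Each search takes $O(\log^3V)$ time, since a power in $\mathbb F$ can be computed with $O(\log^2V)$ shifts and XORs. The total is $O(\log^4V)$, which gives the update bound and item (3). ∎
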